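\documentclass[leqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Idempotent Fourier multipliers with large boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lebedev and Olevskii, if $\chi_E$ is a Fourier multiplier of $L^p(\mathbb{R})$ for some $p \neq 2$, then the essential boundary $\partial E$ of $E$ is Lebesgue null. We prove that this is the only restriction on the Hausdorff measure of $\partial E$. For every gauge $h$ with $h(t)/t \to \infty$ as $t \to 0^+$, there is a bounded open set $E$ such that $\mathcal{H}^h(\partial E)>0$ and
$$ \| \chi_E \|_{M_p} \sim (p-1)^{-3/2} \quad (1<p \leq 2). $$
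No bounded set with countably infinite boundary has a slower rate. We also construct compact sets of arbitrarily small Hausdorff size that lie in the boundary of no idempotent multiplier.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For $m \in L^{\infty}(\mathbb{R})$, let $T_m$ be the operator defined by $\widehat{T_m f} = m \widehat{f}$, and let $M_p$ be the algebra of all $m$ for which
$$ \| m \|_{M_p} := \| T_m \|_{L^p(\mathbb{R}) \to L^p(\mathbb{R})} < \infty . $$
The idempotents of $M_p$ are characteristic functions $\chi_E$. The \emph{essential boundary} $\partial E$ is the closed set of points all of whose neighbourhoods meet both $E$ and $\mathbb{R} \setminus E$ in positive measure. Every measurable set gives an idempotent of $M_2$. For $p \neq 2$ the basic restriction is due to V. Lebedev and A. Olevskii \cite{LO94, LO06}:
\begin{equation}\label{LO}
\text{each } m \in M_p,\ p \neq 2, \text{ is essentially continuous at almost every point.}
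\end{equation}
Here $m$ is called essentially continuous at $\xi$ if its essential oscillation on $(\xi-t,\xi+t)$ tends to zero with $t$. In particular, $\chi_E \in M_p$ implies $|\partial E| = 0$. For the restrictions that curvature imposes in several variables, see J. Parcet, M. de la Salle and E. Tablate \cite{PST}.

In \cite{LO06}, Lebedev and Olevskii also proved that a real function $\varphi$ with $\sup_{n \in \mathbb{Z}} \| e^{in\varphi} \|_{M_p} < \infty$ for some $p \neq 2$ is locally affine, modulo $2\pi$, outside a closed null set. They took up the question of which closed sets can arise in this way. For $\varphi = \pi \chi_E$, the set in question is $\partial E$.

The standard source of examples is Littlewood--Paley theory. Call a closed null set a \emph{Littlewood--Paley set} if the square function of its complementary intervals is bounded on $L^p(\mathbb{R})$ for all $1<p<\infty$. Any union of these intervals then defines an idempotent of every such $M_p$. P. Sj\"ogren and P. Sj\"olin \cite{SS} showed that lacunary sets of finite order have this property, and perfect examples go back to K. E. Hare and I. Klemes \cite{HK}; see also \cite{L14}. However, it follows from Lebedev's thickness estimate \cite{L14} that every Littlewood--Paley set has Hausdorff dimension zero. For other constructions of idempotents, see G. Mockenhaupt and W. J. Ricker \cite{MR}.

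A wide gap therefore separates these examples from \eqref{LO}. We are not aware of any earlier example in which $\chi_E \in M_p$ for all $1<p<\infty$ and $\partial E$ has positive dimension. The purpose of this note is to close the gap. By a \emph{gauge} we mean a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\mathcal{H}^h$ is the associated Hausdorff measure.

\begin{theorem}\label{large}
Let $h$ be a gauge with $h(t)/t \to \infty$ as $t \to 0^+$. Then there is a bounded open set $E \subset \mathbb{R}$ such that $\mathcal{H}^h(\partial E) > 0$ and
$$ \frac{C_1}{(p-1)^{3/2}} \leq \| \chi_E \|_{M_p} \leq \frac{C_2}{(p-1)^{3/2}} \quad (1<p \leq 2), $$
where $C_1, C_2 > 0$ are absolute constants.
\end{theorem}

By duality, $\chi_E \in M_p$ for all $1<p<\infty$. Taking $h(t) = t \log(1/t)$ near zero gives a boundary of dimension one. The growth of the norm is the same as the one found by J. Bourgain \cite{Bourgain} for the dyadic square function. We shall see in Section \ref{countable} that no bounded set with countably infinite boundary does better.

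We call a non-empty compact set $K \subset \mathbb{R}$ \emph{additively thin} if the additive group it generates is Lebesgue null. By Steinhaus's theorem, this just means that the group is not all of $\mathbb{R}$. The upper bound in Theorem \ref{large} comes from the next result, which allows any such set to be prescribed.

\begin{theorem}\label{main}
Let $K$ be additively thin. Then there are pairwise disjoint compact intervals $J_n \subset \mathbb{R} \setminus K$, with $0<|J_n| \to 0$, that accumulate precisely at the points of $K$ and have the following property. If each $m_n$ vanishes outside $J_n$ and has total variation at most $1$ on $\mathbb{R}$, then
$$ \Big\| \sum_{n \geq 1} m_n \Big\|_{M_p} \leq \frac{C_0}{(p-1)^{3/2}} \quad (1<p \leq 2), $$
where $C_0$ is an absolute constant.
\end{theorem}

Some arithmetic hypothesis is needed here, since smallness in the sense of Hausdorff measure cannot replace it.

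\begin{theorem}\label{small}
For every gauge $h$ there is a non-empty compact set $K$ with $\mathcal{H}^h(K)=0$ such that each $m \in M_p$, $1<p<\infty$, $p \neq 2$, is essentially continuous at all points of a residual subset of $K$. In particular, $K$ is not contained in $\partial E$ for any $\chi_E \in M_p$.
\end{theorem}

Theorems \ref{large} and \ref{small} settle the question of Lebedev and Olevskii as far as Hausdorff measure is concerned: no condition stronger than being null is necessary, and none is sufficient. We do not obtain a description of all possible boundaries.

In the proof of Theorem \ref{main}, each $J_n$ is placed away from all short signed sums of points of the later intervals. In every moment computation of bounded order, the corresponding pieces of a function then behave like conditionally symmetric martingale differences. This yields a reverse square function estimate in $L^q$ with constant $O(q^{1/2})$, as in the inequality of S.-Y. A. Chang, J. M. Wilson and T. H. Wolff \cite{CWW}. The inequality of J. L. Rubio de Francia \cite{RdF} bounds the square function at a further cost of $O(q)$.

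Theorems \ref{main}, \ref{large} and \ref{small} are proved in Sections \ref{proof_main}, \ref{proof_large} and \ref{proof_small}, respectively. In Section \ref{remarks} we treat countable boundaries, show that a large boundary can be a Cantor set, and construct Blaschke products with large boundary spectrum that act on every $\ell^p$, $1<p<\infty$.

\subsection*{Notation}
The relation $A \lesssim B$ means that $A \leq CB$ with an absolute constant $C$, and $A \sim B$ means that $A \lesssim B \lesssim A$.

We write $e(t) := e^{2\pi i t}$, $\widehat{f}(\xi) := \int_{\mathbb{R}} f(x) e(-x\xi)\,dx$ and $P_E := T_{\chi_E}$. The spectrum of $f$ is the support of $\widehat{f}$. We use without comment that $\|m\|_{M_p} = \|m\|_{M_{p'}}$ and that $\|m\|_{M_q}$ is non-decreasing in $q \geq 2$.

The Hardy--Littlewood maximal function of $f$ is $Mf$, and its sharp maximal function is $f^{\#}$.

For a compact set $K$ and $n \in \mathbb{N}$, we put
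$$ [K]_n := \{ \epsilon_1 x_1 + \cdots + \epsilon_n x_n : x_i \in K,\ \epsilon_i \in \{-1,0,1\} \}. $$
These sets are compact and symmetric, and they increase to the group generated by $K$.

\section{Proof of Theorem \ref{main}}\label{proof_main}

Fix a sequence $(k_n)$ in $K$ that has every point of $K$ as a cluster value, and fix any $\delta_0 > 0$. We choose $c_n \in \mathbb{R}$ and $\delta_n > 0$ by induction on $n \geq 1$.

Let $\mathcal{V}_n$ be the linear span over $\mathbb{Q}$ of $K$ and of the numbers $c_l, \delta_l$ with $1 \leq l<n$. It is a countable union of affine images of the group generated by $K$, so it is null. Take $c_n \notin \mathcal{V}_n$ with $|c_n - k_n| < \delta_{n-1}/2$. No non-zero integer multiple of $c_n$ lies in the compact set $[K]_n$. Hence there is a $\delta_n \in (0, \delta_{n-1}/2)$, not in the null set $\mathcal{V}_n + \mathbb{Q} c_n$, such that
\begin{equation}\label{separation}
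\dist (j c_n, [K]_n) > 2 n \delta_n \quad (j \in \mathbb{Z},\ 1 \leq |j| \leq n).
\end{equation}
Set $J_n := [c_n, c_n + \delta_n]$. Then $J_n \subset (k_n - \delta_{n-1}, k_n + \delta_{n-1})$. So the intervals accumulate precisely at $K$, and
\begin{equation}\label{later}
\dist(\xi, K) < \delta_n \quad \text{whenever } \xi \in J_l \text{ and } l > n.
\end{equation}
By \eqref{separation} with $j=1$, we have $\dist(J_n, K) > \delta_n$. Thus $J_n$ is at a positive distance from $K$ and from the union of the other intervals. For use in Section \ref{proof_large}, note also that
\begin{equation}\label{independent}
c_1, \delta_1, c_2, \delta_2, \ldots \text{ are linearly independent over } \mathbb{Q} \text{ modulo } \mathcal{V}_1 .
\end{equation}

Let $1<p \leq 2$ and let $q$ be the even integer with $p'+2 \leq q < p'+4$. Then $q \geq 4$ and $q \sim (p-1)^{-1}$. Consider intervals $I_n \subseteq J_n$ and numbers $|\alpha_n| \leq 1$, for $1 \leq n \leq N$. If $f$ is a Schwartz function, Lemmas \ref{reverse} and \ref{forward} below give
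$$ \Big\| \sum_{n \leq N} \alpha_n P_{I_n} f \Big\|_{q} \lesssim q^{1/2} \Big\| \Big( \sum_{n \leq N} |P_{I_n} f|^2 \Big)^{1/2} \Big\|_{q} \lesssim q^{3/2} \| f \|_{q} . $$
Therefore
\begin{equation}\label{steps}
\Big\| \sum_{n \leq N} \alpha_n \chi_{I_n} \Big\|_{M_p} \lesssim (p-1)^{-3/2} .
\end{equation}

Now let $m_n$ be as in the theorem. Its distributional derivative $dm_n$ is a measure on $J_n$ of total variation at most $1$, and
$$ m_n(\xi) = \int_{J_n} \chi_{J_n \cap [t,\infty)}(\xi) \, dm_n(t) \quad \text{for a.e. } \xi . $$
Write $dm_n = \alpha_n \, d\mu_n$, where $\mu_n$ is a probability measure and $|\alpha_n(t)| \leq 1$. Then $\sum_{n \leq N} m_n$ is the average, with respect to $\mu_1 \otimes \cdots \otimes \mu_N$, of symbols of the form appearing in \eqref{steps}. It therefore obeys the same bound. These partial sums converge boundedly and pointwise, so the bound passes to the limit. This proves Theorem \ref{main}, subject to the two lemmas.

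\subsection{A reverse square function estimate}

The use of vanishing mixed moments in the next proof is a form of superorthogonality, a method surveyed by L. B. Pierce \cite{Pierce}. The use of Hermite polynomials to obtain the order $q^{1/2}$ is borrowed from martingale theory; see B. Davis \cite{Davis}.

\begin{lemma}\label{reverse}
Let $q \geq 2$ be an even integer, and let $f_n \in L^2(\mathbb{R})$ have spectrum in $J_n$ for $1 \leq n \leq N$. Then
$$ \Big\| \sum_{n \leq N} f_n \Big\|_q \lesssim q^{1/2} \Big\| \Big( \sum_{n \leq N} |f_n|^2 \Big)^{1/2} \Big\|_q . $$
\end{lemma}

\begin{proof}
The terms with $n<q$ are controlled pointwise by the Cauchy--Schwarz inequality. Since we may replace $f_n$ by $if_n$, it suffices to estimate $\sum_{n=q}^N u_n$, where $u_n := \operatorname{Re} f_n$. The function $u_n$ lies in $L^2 \cap L^{\infty}$ and has spectrum in $J_n \cup (-J_n)$.

Let $q \leq n \leq N$. Consider a monomial of degree $q$ in $u_n, \ldots, u_N$ in which the exponent of $u_n$ is odd. It is integrable. By \eqref{later}, each point of its spectrum is within $q \delta_n$ of $j c_n + [K]_q$ for some odd $j$ with $|j| \leq q$. By \eqref{separation} the spectrum avoids the origin, so the monomial has integral zero. Hence, for every homogeneous polynomial $\Pi$ of degree $q$,
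\begin{equation}\label{symmetry}
\int_{\mathbb{R}} \Pi(u_n, u_{n+1}, \ldots, u_N) \, dx = \int_{\mathbb{R}} \Pi(-u_n, u_{n+1}, \ldots, u_N) \, dx .
\end{equation}

Let $g, g_q, \ldots, g_N$ be independent standard real Gaussian variables. For $y \in \mathbb{R}$ and $v \geq 0$, put
$$ H(y,v) := \mathbb{E} (y + i v^{1/2} g)^q = \prod_{l=1}^{q/2} (y^2 - z_l^2 v), $$
where $\pm z_l$ are the zeros of the probabilists' Hermite polynomial of degree $q$. These zeros are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{1}, \ldots, \sqrt{q-1}$. Thus they are real and $z_l^2 \leq 4q$. Since $H(y,v)/q!$ is the coefficient of $t^q$ in $\exp(ty - t^2v/2)$, we also have
\begin{equation}\label{heat}
\mathbb{E}\, H(y + g u, v + u^2) = H(y,v) \quad (u \in \mathbb{R}).
\end{equation}

Define
$$ Y_n := \sum_{l=n}^N |g_l| u_l, \qquad V_n := \sum_{l=n}^N u_l^2 , $$
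so that $Y_{N+1} = V_{N+1} = 0$. For fixed values of the Gaussian variables, $H(Y_n,V_n)$ is a homogeneous polynomial of degree $q$ in $u_n, \ldots, u_N$. By \eqref{symmetry}, its integral does not change when $|g_n|$ is replaced by $g_n$. Then \eqref{heat} gives
$$ \mathbb{E} \int_{\mathbb{R}} H(Y_n,V_n)\,dx = \mathbb{E} \int_{\mathbb{R}} H(Y_{n+1},V_{n+1})\,dx \quad (q \leq n \leq N), $$
and so
\begin{equation}\label{zero}
\mathbb{E} \int_{\mathbb{R}} H(Y_q,V_q)\,dx = 0 .
\end{equation}

If $y^2 \geq 8qv$, each factor of $H(y,v)$ is at least $y^2/2$. Otherwise each factor has modulus at most $8qv$. In both cases
$$ (y^2/2)^{q/2} \leq H(y,v) + 2 (8qv)^{q/2} . $$
Together with \eqref{zero}, this yields $\mathbb{E} \| Y_q \|_q^q \leq 2 (16q)^{q/2} \| V_q^{1/2} \|_q^q$. Since $\mathbb{E} Y_q = (2/\pi)^{1/2} \sum_{n=q}^N u_n$, Jensen's inequality finishes the proof.
\end{proof}

\subsection{The constant in Rubio de Francia's inequality}

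The following bound is known; it can be deduced, for instance, from the sparse estimate in \cite{GRS}. We include a proof by the sharp function method of \cite{RdF}.

\begin{lemma}\label{forward}
For any finite family of disjoint bounded intervals $I_n$ and any $q \geq 4$,
$$ \Big\| \Big( \sum_n |P_{I_n} f|^2 \Big)^{1/2} \Big\|_q \lesssim q \| f \|_q \quad (f \in L^2 \cap L^q). $$
\end{lemma}

\begin{proof}
Fix $0 \leq \psi \leq 1$, supported in $[0,2/3]$ and smooth on $[0,\infty)$, such that $\psi(t) + \psi(1-t) = 1$ on $[0,1]$. Its inverse Fourier transform $\kappa$ satisfies
$$ |\kappa^{(s)}(x)| \lesssim (1+|x|)^{-1-s} \quad (0 \leq s \leq 3). $$
Let $I_n$ have endpoints $a_n<b_n$ and length $\ell_n$. Then $\chi_{I_n}(\xi) = \psi((\xi-a_n)/\ell_n) + \psi((b_n-\xi)/\ell_n)$ almost everywhere. By reflection it is enough to treat the first summands. After removing a modulation, this means estimating $G := (\sum_n |U_n f|^2)^{1/2}$, where
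$$ U_n f(x) := \int_{\mathbb{R}} \ell_n \kappa(\ell_n(x-y))\, e(-a_n y) f(y)\,dy . $$

Fix an interval $I$ with centre $x_0$. Take a smooth dyadic partition of unity $1 = \sum_{j \geq 0} \eta_j$ such that $\eta_0$ is supported in $|y-x_0| \leq 2|I|$ and, for $j \geq 1$, $\eta_j$ is supported in $2^{j-1}|I| \leq |y-x_0| \leq 2^{j+1}|I|$. By Plancherel's theorem,
\begin{equation}\label{near}
\frac{1}{|I|} \int_I \sum_n |U_n(\eta_0 f)|^2\,dx \lesssim \inf_I M(|f|^2).
\end{equation}

Fix $j \geq 1$ and $x \in I$. Put $L := 2^j|I|$, $w_n := \min\{1, \ell_n L\}$ and
$$ \theta_n(y) := \eta_j(y)\, \ell_n \big[ \kappa(\ell_n(x-y)) - \kappa(\ell_n(x_0-y)) \big] . $$
The mean value theorem gives $|\theta_n^{(s)}| \lesssim |I| L^{-2-s} w_n$ for $s = 0,1,2$. Integrating by parts twice, we find that the Gram matrix of the functions $\theta_n(y) e(-a_n y)$ has entries of size
$$ \lesssim |I|^2 L^{-3} w_n w_l \,(1 + L|a_n - a_l|)^{-2} . $$
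Because the intervals $I_l$ are disjoint, the sum of $w_l$ over those $l$ for which $a_l$ lies in a given interval of length $1/L$ is at most $2$. So the row sums of the Gram matrix are $O(|I|^2 L^{-3})$, and Schur's test gives
\begin{equation}\label{far}
\sum_n |U_n(\eta_j f)(x) - U_n(\eta_j f)(x_0)|^2 \lesssim \frac{|I|^2}{L^3} \int_{|y-x_0| \leq 2L} |f|^2\,dy \lesssim 4^{-j} \inf_I M(|f|^2).
\end{equation}

From \eqref{near} and \eqref{far} we get $G^{\#} \lesssim M(|f|^2)^{1/2}$. As $G \in L^2$, the Fefferman--Stein inequality holds in the form $\|G\|_q \lesssim q \|G^{\#}\|_q$; see \cite[Chapter 5, Section 7]{BS}. Finally, $M$ is bounded on $L^{q/2}$ uniformly for $q \geq 4$.
\end{proof}

\section{Proof of Theorem \ref{large}}\label{proof_large}

We first recall a classical digit construction, of the kind used by P. Erd\H{o}s and B. Volkmann \cite{EV}. Given positive integers $N_s$ with $N_{s+1} > N_s + s$, let $Z$ be the set of integers in $\bigcup_{s \geq 1} (N_s, N_s+s]$, and put $z(n) := \#(Z \cap [1,n])$. Since $2^n h(2^{-n}) \to \infty$, we can let $N_s$ grow so fast that $2^{z(n)-n} \leq h(2^{-n})$ for all large $n$. Define
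$$ K := \Big\{ \sum_{l \in \mathbb{N} \setminus Z} \epsilon_l 2^{-l} : \epsilon_l \in \{0,1\} \Big\} . $$

Let $\mu$ be the measure on $K$ obtained by taking the digits $\epsilon_l$ independent and uniform. It has no atoms, and gives mass at most $2^{z(n)-n}$ to a dyadic interval of length $2^{-n}$. Hence $\mu(I) \leq 3h(|I|)$ for all short intervals $I$, and so $\mathcal{H}^h(K) \geq 1/3$.

On the other hand, every point of $[K]_n$ is within $n 2^{-N_s-s}$ of $2^{-N_s}\mathbb{Z} \cap [-n,n]$. Thus $[K]_n$ has measure $O(n^2 2^{-s})$ for every $s$, and $K$ is additively thin.

Let $J_n$ be the intervals of Section \ref{proof_main}, and let $E$ be the union of their interiors. Then $E$ is bounded and
\begin{equation}\label{boundary}
\partial E = K \cup \{ c_n : n \geq 1 \} \cup \{ c_n + \delta_n : n \geq 1 \} ,
\end{equation}
where each $c_n$ is isolated in $\partial E$. So $\mathcal{H}^h(\partial E)>0$, and Theorem \ref{main} with $m_n = \chi_{J_n}/2$ gives the upper bound.

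For the lower bound, we call
$$ a_{j_1} - a_{j_2} + \cdots + a_{j_{2s+1}} \quad (s \geq 1,\ j_1 < \cdots < j_{2s+1}) $$
an \emph{alternating sum} of the sequence $(a_j)$. By \eqref{independent} and \eqref{boundary}, no alternating sum of $(c_j)$ lies in $\partial E$. The next lemma therefore completes the proof of Theorem \ref{large}.

\subsection{A lower bound}

As in \cite{Bourgain}, the exponent $3/2$ comes from about $q$ jumps, each of which costs $q$. The test polynomial is of Rudin--Shapiro type; compare J. J. F. Fournier \cite{Fournier}.

\begin{lemma}\label{lower}
Let $E$ be measurable. Suppose that $a_1, a_2, \ldots$ are distinct isolated points of $\partial E$ and that none of their alternating sums lies in $\partial E$. Then $\|\chi_E\|_{M_p} \gtrsim (p-1)^{-3/2}$ for $1<p \leq 2$.
\end{lemma}

\begin{proof}
Let $q := p'$ and $N := \lceil q \rceil$. On each component of $\mathbb{R} \setminus \partial E$, the function $\chi_E$ is constant almost everywhere. So there are signs $\sigma_j = \pm 1$ such that
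$$ \chi_E(\xi) = \tfrac12 + \tfrac12 \sigma_j \sgn(\xi - a_j) \quad \text{for a.e. } \xi \text{ near } a_j . $$
Put $\beta := N^{-1/2}$ and $\gamma := (1-\beta^2)^{1/2}$. Let $F(x)$ be the upper right entry of the ordered product of unitary matrices
$$ \prod_{j=1}^N \begin{pmatrix} \gamma & \beta \sigma_j e(a_j x) \\ -\beta \sigma_j e(-a_j x) & \gamma \end{pmatrix} . $$
Then $|F| \leq 1$. Expanding the product shows that
$$ F(x) = \alpha \sum_{j=1}^N \sigma_j e(a_j x) + R(x), \qquad \alpha := \beta \gamma^{N-1} \sim N^{-1/2}, $$
where the frequencies of the trigonometric polynomial $R$ are alternating sums. Near each of these frequencies, $\chi_E$ is constant almost everywhere.

Let $\phi$ be a Schwartz function with compact spectrum, and put $f_{\pm}(x) := F(x) \phi(\pm t x)$. Write $Q := T_{\sgn}$ and $D(x) := \sum_{j \leq N} e(a_j x)$. For all small $t>0$,
$$ P_E f_{\pm}(x) = F_0(x) \phi(\pm tx) \pm \frac{\alpha}{2} D(x) (Q\phi)(\pm tx), $$
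where the trigonometric polynomial $F_0$ depends neither on $t$ nor on the sign.

Let $\mathcal{M}$ denote the mean value of an almost periodic function. If $\Phi(x,y)$ is a finite sum of products of trigonometric polynomials in $x$ and $L^q$ functions of $y$, then
$$ \lim_{t \to 0^+} t \int_{\mathbb{R}} |\Phi(x, \pm tx)|^q\,dx = \int_{\mathbb{R}} \mathcal{M} \big( |\Phi(\cdot,y)|^q \big)\,dy =: \|\Phi\|_{\ast}^q . $$
This is immediate for step functions of $y$, and follows in general by approximation. Consequently,
$$ \Big\| F_0 \otimes \phi \pm \frac{\alpha}{2} D \otimes Q\phi \Big\|_{\ast} \leq \|\chi_E\|_{M_q} \|\phi\|_q . $$
Subtracting the two functions on the left and taking the supremum over $\phi$, we obtain
\begin{equation}\label{product}
\frac{\alpha}{2}\, \mathcal{M}(|D|^q)^{1/q}\, \| \sgn \|_{M_q} \leq \|\chi_E\|_{M_q} .
\end{equation}

The last factor on the left is the norm of the Hilbert transform on $L^q$, which is comparable to $q$. The mean of $|D|^q$ is an integral over the closure $\Gamma$ of $\{(a_1x, \ldots, a_Nx) : x \in \mathbb{R}\}$ in $(\mathbb{R}/\mathbb{Z})^N$, with respect to Haar probability measure. Some cube of side $1/6$ meets $\Gamma$ in measure at least $6^{-N}$. By translation invariance, the same lower bound holds for the part of $\Gamma$ where all coordinates are within $1/6$ of zero. On that part, $\operatorname{Re} D \geq N/2$. Hence $\mathcal{M}(|D|^q)^{1/q} \geq 6^{-N/q} N/2 \gtrsim q$, and \eqref{product} gives $\|\chi_E\|_{M_q} \gtrsim q^{3/2}$.
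\end{proof}

\section{Proof of Theorem \ref{small}}\label{proof_small}

As in \cite{LO94}, the obstruction comes from arithmetic progressions on which a multiplier follows a prescribed pattern. Call a non-empty compact set $L$ \emph{$N$-rich} if, for any open sets $U_1, \ldots, U_N$ whose closures all contain $L$, there are $x,y \in \mathbb{R}$ with $x + jy \in U_j$ for $1 \leq j \leq N$. By Lemma \ref{rich} below, every open interval contains an $N$-rich set of $\mathcal{H}^h$-measure zero.

Start with $K_1 := \{0\}$ and $W_0 := (-1,1)$. Suppose that $K_s$ is a compact subset of the open set $W_{s-1}$ and that $\mathcal{H}^h(K_s)=0$. Cover $K_s$ by finitely many open intervals $I \subseteq W_{s-1}$ with $|I|<1/s$ and $\sum_I h(|I|) < 1/s$, and let $W_s$ be their union. Obtain $K_{s+1}$ by adding to $K_s$, inside each of these intervals, an $(s+1)$-rich set of $\mathcal{H}^h$-measure zero.

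Let $K$ be the closure of $\bigcup_s K_s$. Then $K \subseteq \overline{W_s}$ for every $s$, so $\mathcal{H}^h(K)=0$. Moreover, each non-empty relatively open subset of $K$ contains $N$-rich sets for all large $N$.

Let $m \in M_p$ and $q := \max\{p,p'\} > 2$. The real and imaginary parts of $m$ belong to $M_q$, so we may assume that $m$ is real. For rationals $a<b$, let $U_a^-$ be the open set of points near which $m \leq a$ almost everywhere, and let $U_b^+$ be the open set of points near which $m \geq b$ almost everywhere. By \eqref{LO} and Lebesgue's differentiation theorem, almost every point of $\{m<a\}$ is in $U_a^-$, and almost every point of $\{m>b\}$ is in $U_b^+$. So each point at which $m$ is not essentially continuous lies in one of the closed sets $\overline{U_a^-} \cap \overline{U_b^+}$. It suffices to show that these sets are nowhere dense in $K$.

Suppose that one of them is not. Then it contains $N$-rich sets for all large $N$. After an affine change of the values of $m$, we may assume that $a=-1$ and $b=1$. Let $\epsilon_1, \ldots, \epsilon_N$ be the Rudin--Shapiro signs, so that $|\sum_{j \leq N} \epsilon_j e(j\theta)| \lesssim N^{1/2}$. By richness, there are $x,y$ such that $x+jy$ lies in $U_1^+$ when $\epsilon_j=1$, and in $U_{-1}^-$ when $\epsilon_j=-1$.

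Averaging $m$ over sufficiently small translations gives a continuous function $\widetilde{m}$ with $\|\widetilde{m}\|_{M_q} \leq \|m\|_{M_q}$ and $\epsilon_j \widetilde{m}(x+jy) \geq 1$ for $1 \leq j \leq N$. By K. de Leeuw's theorem \cite{dL}, the sequence $(\widetilde{m}(x+jy))_{j \in \mathbb{Z}}$ is a multiplier of $L^q(\mathbb{R}/\mathbb{Z})$ of norm at most $\|m\|_{M_q}$. Hence
$$ N^{1-1/q} \lesssim \Big\| \sum_{j=1}^N \epsilon_j \widetilde{m}(x+jy)\, e(j\theta) \Big\|_{L^q(\mathbb{R}/\mathbb{Z})} \lesssim \|m\|_{M_q} N^{1/2} , $$
where the first inequality comes from the range $|\theta| \leq 1/(6N)$. This is impossible for large $N$, and Theorem \ref{small} follows.

\subsection{Small rich sets}

The interlacing of scales used here is in the spirit of R. O. Davies, J. M. Marstrand and S. J. Taylor \cite{DMT}.

\begin{lemma}\label{rich}
For every gauge $h$, every $N \geq 2$ and every $0<r<1$, there is an $N$-rich set $L \subseteq [-r,r]$ with $\mathcal{H}^h(L)=0$.
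\end{lemma}

\begin{proof}
Put $\lambda_1 := 1$. Choose $\lambda_{n+1}>0$ so small that $6N^2\lambda_{n+1} \leq \lambda_n$ and $h(6N^2\lambda_{n+1}) \leq \lambda_n/n$. Let $j(n) \in \{1, \ldots, N\}$ be the residue of $n$ modulo $N$. Define $L := L_1 \cup \cdots \cup L_N$, where
$$ L_j := \{ t \in [-r,r] : \dist(t, \lambda_n\mathbb{Z}) \leq 3N^2\lambda_{n+1} \text{ whenever } j(n)=j \} . $$
The set $L_{j(n)}$ is covered by $O(1/\lambda_n)$ intervals of length $6N^2\lambda_{n+1}$. Therefore $\mathcal{H}^h(L)=0$.

Let $U_1, \ldots, U_N$ be open sets whose closures contain $L$. We show by induction on $i = 0, \ldots, N$ that there is an arithmetic progression $t_1, \ldots, t_N$ in $(-r,r)$, possibly constant, such that $t_j \in U_j$ for $j \leq i$ and
\begin{equation}\label{budget}
\dist(t_{j(n)}, \lambda_n\mathbb{Z}) \leq 3Ni\,\lambda_{n+1} \quad \text{whenever } j(n) > i .
\end{equation}
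The case $i=N$ is the lemma. For $i=0$ take $t_j = 0$.

Suppose that the claim holds for $i-1$. Then $t_i \in L_i \subseteq \overline{U_i}$. So we can pick $c \in U_i$ with $\eta := |c-t_i| \in (0,1)$ as small as we please. Define $k$ by $\lambda_{k+1} < \eta \leq \lambda_k$. Observe that one can move a chosen term of a progression by a distance $d$, while fixing any one other term, so that every term moves by at most $Nd$.

First move $t_i$ to $c$. Keep $t_{j(k)}$ fixed if $j(k)>i$, and translate the whole progression otherwise. Next, go through the integers $n>k$ with $j(n)>i$ in increasing order. For each of them, move $t_{j(n)}$ to a nearest point of $\lambda_n\mathbb{Z}$, keeping $t_i = c$ fixed. For $n \geq k$, the moves with index greater than $n$ displace each term by at most $2N\lambda_{n+1}$ in total. So the progressions converge, and the total displacement of each term is at most $N\eta + 2N\lambda_{k+1} \leq 3N\eta$.

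For small $\eta$, the limit lies in $(-r,r)$ and satisfies $t_j \in U_j$ for $j \leq i$. It remains to check \eqref{budget}, so let $j(n)>i$. If $n<k$, the distance in \eqref{budget} has increased by at most $3N\eta \leq 3N\lambda_{n+1}$. If $n=k$, it has increased by at most $2N\lambda_{n+1}$. If $n>k$, it is at most $2N\lambda_{n+1}$. This completes the induction.
\end{proof}

\section{Some further remarks}\label{remarks}

\subsection{Countable boundaries}\label{countable}

Even much smaller boundaries force the growth rate of Theorem \ref{large}.

\begin{corollary}
If $\partial E$ is countable and has an accumulation point in $\mathbb{R}$, then $\|\chi_E\|_{M_p} \gtrsim (p-1)^{-3/2}$ for $1<p \leq 2$.
\end{corollary}

\begin{proof}
The derived set of $\partial E$ is closed, countable and non-empty, so it has an isolated point $\xi_0$. Then $\xi_0$ is a limit of isolated points of $\partial E$. Choose such points $a_j$ with
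$$ |a_{j+1} - \xi_0| \leq d_j/4, \quad \text{where } d_j := \dist(a_j, \partial E \setminus \{a_j\}) \leq |a_j - \xi_0| . $$
An alternating sum differs from its first term $a_{j_1}$ by $\sum_{l \geq 2} \pm (a_{j_l} - \xi_0)$. This number is non-zero and has modulus at most $d_{j_1}/3$. So Lemma \ref{lower} applies.
\end{proof}

\subsection{Boundaries without isolated points}

The isolated points in \eqref{boundary} can be avoided if one gives up the rate in $p$.

\begin{corollary}
Let $K$ be additively thin. Then there is a bounded open set $E$ such that $\partial E$ is a Cantor set containing $K$, and $\chi_E \in M_p$ for all $1<p<\infty$.
\end{corollary}

\begin{proof}
Take a non-empty compact perfect Littlewood--Paley set $C$; see \cite{HK, L14}. Split its bounded complementary intervals into two families, each of which accumulates at every point of $C$. Let $E_0$ be the union of the first family. Then $\partial E_0 = C$ and $\chi_{E_0} \in M_p$ for all $1<p<\infty$.

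For each $n$, choose an open interval $I_n$ of length less than $\delta_n$ whose endpoints lie in two different intervals of the second family. Choose $s_n$ with $I_n + s_n \subset J_n$. Put $E_n := (E_0 \cap I_n) + s_n$ and $E := \bigcup_n E_n$. Then
$$ \partial E = K \cup \bigcup_{n \geq 1} \big( (C \cap I_n) + s_n \big), $$
which is compact, perfect and null. The operator $P_{E_0}$ extends boundedly to $L^q(\ell^2)$ by the Marcinkiewicz--Zygmund theorem. Translating the $n$-th spectrum by $-s_n$, we get
$$ \Big\| \Big( \sum_{n \leq N} |P_{E_n} f|^2 \Big)^{1/2} \Big\|_q \leq \|\chi_{E_0}\|_{M_q} \Big\| \Big( \sum_{n \leq N} |P_{I_n+s_n} f|^2 \Big)^{1/2} \Big\|_q . $$
Lemmas \ref{reverse} and \ref{forward} now show that $\chi_E \in M_q$ for every even $q \geq 4$.
\end{proof}

\subsection{Blaschke products}

Inner functions whose Taylor coefficients act boundedly on $\ell^p$ by convolution were studied by S. A. Vinogradov and I. E. Verbitskii, and their spectra by Lebedev; see \cite{L00} and the references given there. The \emph{boundary spectrum} of a Blaschke product is the set of accumulation points of its zeros. Applied to a suitable affine image of the set $K$ of Section \ref{proof_large}, the next result gives multipliers whose boundary spectrum has dimension one.

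\begin{corollary}
Let $K \subset (0,1)$ be additively thin. Then there is a Blaschke product with boundary spectrum $e(K)$ that is a multiplier of $\ell^p(\mathbb{Z})$ for all $1<p<\infty$.
\end{corollary}

\begin{proof}
In Section \ref{proof_main}, take $\delta_0$ so small that all the $J_n$ lie in a compact subset of $(0,1)$. We identify $[0,1)$ with the unit circle by $z = e(\xi)$. Write $\|\cdot\|_A$ for the $\ell^1$ norm of the Fourier coefficients. Let $\zeta_n$ be the midpoint of the arc $J_n$. Choose a smooth function $0 \leq \phi_n \leq 1$, supported in $J_n$, with $\phi_n(\zeta_n)=1$ and total variation $2$.

For numbers $\rho_n \in (1-2^{-n},1)$ to be chosen, set $B_0 := 1$, $B_n := b_1 \cdots b_n$, where
$$ b_n(z) := \frac{\rho_n - w}{1 - \rho_n w}, \qquad w := \overline{\zeta_n} z . $$
Then $B_n - B_{n-1} = m_n + r_n$, with
$$ m_n := B_{n-1}(\zeta_n) \phi_n (b_n - 1), \qquad r_n := \big( B_{n-1} - B_{n-1}(\zeta_n)\phi_n \big)(b_n - 1) . $$
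The first factor of $r_n$ is smooth and vanishes at $\zeta_n$. It is therefore $1-w$ times a smooth function that does not depend on $\rho_n$. Moreover,
$$ \| (1-w)(b_n-1) \|_A = (1-\rho_n) \Big\| (1+w) \frac{1-w}{1-\rho_n w} \Big\|_A \leq 4(1-\rho_n) . $$
So we can choose $\rho_n$ inductively to make $\|r_n\|_A \leq 2^{-n}$.

The function $m_n$ is supported in $J_n$ and has total variation at most $4+2\pi$. By Theorem \ref{main}, the sums $\sum_{n \leq N} m_n$, extended by zero outside $(0,1)$, are bounded in $M_p$ uniformly in $N$. An element of $M_p$ supported in a fixed compact subset of $(0,1)$ defines a multiplier of $\ell^p(\mathbb{Z})$ with controlled norm; see \cite{dL, Jodeit}. Thus $B_N = 1 + \sum_{n \leq N}(m_n + r_n)$ is a multiplier of $\ell^p(\mathbb{Z})$ uniformly in $N$. Its coefficients converge to those of the Blaschke product $\prod_n b_n$, which is therefore a multiplier as well. The zeros $\rho_n\zeta_n$ accumulate precisely at $e(K)$.
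\end{proof}

\subsection{A fixed exponent}

Let $q \geq 4$ be even, and assume only that $[K]_q$ is null. This holds if the lower Minkowski dimension of $K$ is less than $1/q$. One can then choose $c_n$ and $\delta_n$ so that $\dist(jc_n,[K]_q) > 2q\delta_n$ for $1 \leq |j| \leq q$, in place of \eqref{separation}. The proof of Lemma \ref{reverse} applies for this $q$, and so $K \subseteq \partial E$ for some $\chi_E \in M_q$. This covers symmetric Cantor sets with sufficiently small constant ratio. We do not know whether the middle-thirds Cantor set lies in the boundary of an idempotent of $M_p$ for some $p \neq 2$.

\begin{thebibliography}{99}

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{Bourgain} J. Bourgain, \emph{On the behavior of the constant in the Littlewood--Paley inequality}, Geometric aspects of functional analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 202--208.

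\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

\bibitem{DMT} R. O. Davies, J. M. Marstrand and S. J. Taylor, \emph{On the intersections of transforms of linear sets}, Colloq. Math. 7 (1960), 237--243.

\bibitem{Davis} B. Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. 43 (1976), 697--704.

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. (2) 81 (1965), 364--379.

\bibitem{EV} P. Erd\H{o}s and B. Volkmann, \emph{Additive Gruppen mit vorgegebener Hausdorffscher Dimension}, J. Reine Angew. Math. 221 (1966), 203--208.

\bibitem{Fournier} J. J. F. Fournier, \emph{An interpolation problem for coefficients of $H^{\infty}$ functions}, Proc. Amer. Math. Soc. 42 (1974), 402--408.

\bibitem{GRS} R. Garg, L. Roncal and S. Shrivastava, \emph{Quantitative weighted estimates for Rubio de Francia's Littlewood--Paley square function}, J. Geom. Anal. 31 (2021), 748--771.

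\bibitem{HK} K. E. Hare and I. Klemes, \emph{A new type of Littlewood--Paley partition}, Ark. Mat. 30 (1992), 297--309.

\bibitem{Jodeit} M. Jodeit, Jr., \emph{Restrictions and extensions of Fourier multipliers}, Studia Math. 34 (1970), 215--226.

\bibitem{L00} V. Lebedev, \emph{Spectra of inner functions and $l^p$-multipliers}, Complex analysis, operators, and related topics, Oper. Theory Adv. Appl. 113, Birkh\"auser, 2000, 205--212.

\bibitem{L14} V. Lebedev, \emph{Thickness conditions and Littlewood--Paley sets}, Studia Math. 220 (2014), 265--276.

\bibitem{LO94} V. Lebedev and A. Olevskii, \emph{Idempotents of Fourier multiplier algebra}, Geom. Funct. Anal. 4 (1994), 539--544.

\bibitem{LO06} V. Lebedev and A. Olevskii, \emph{$L^p$-Fourier multipliers with bounded powers}, Izv. Math. 70 (2006), 549--585.

\bibitem{MR} G. Mockenhaupt and W. J. Ricker, \emph{Idempotent multipliers for $L^p(\mathbb{R})$}, Arch. Math. (Basel) 74 (2000), 61--65.

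\bibitem{PST} J. Parcet, M. de la Salle and E. Tablate, \emph{The local geometry of idempotent Schur multipliers}, arXiv:2312.02895.

\bibitem{Pierce} L. B. Pierce, \emph{On superorthogonality}, J. Geom. Anal. 31 (2021), 7096--7183.

\bibitem{RdF} J. L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana 1 (1985), no. 2, 1--14.

\bibitem{SS} P. Sj\"ogren and P. Sj\"olin, \emph{Littlewood--Paley decompositions and Fourier multipliers with singularities on certain sets}, Ann. Inst. Fourier (Grenoble) 31 (1981), 157--175.

\end{thebibliography}

\end{document}
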